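\documentclass{amsart}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Improved lower bounds for curves]
      {Improved lower bounds for the number\\
       of points on curves over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_p(g)$ be the largest number of rational points on a curve of
genus $g$ over the prime field~$\F_p$. We prove that for every
$\varepsilon>0$ and almost all primes $p$ one has
$N_p(g)\ge p^{1/2-\varepsilon}g^{2/3}$ for all $g\le p^{3/2}$.
Thus $N_p(g)$ exceeds both $p$ and $g$ by a power of $p$ whenever
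$g=p^\theta$ with $\theta$ in a compact subset of $(3/4,3/2)$.
The points come from ordinary elliptic curves whose Frobenius
endomorphism acts as a scalar on a large torsion subgroup. To find
such elliptic curves we show that almost all integers have the form
$t^2+n^2d$, with $n$ a prime whose order of magnitude can be prescribed
nearly up to the square root of the integer.
As an application, over almost every prime field there are linear
codes of length $p^{3/2-\varepsilon}$ whose relative distance from the
Singleton bound is a negative power of~$p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-intro}

Weil's theorem tells us that a curve of genus $g$ over $\F_q$ has at
most
$$q+1+2g\sqrt{q}$$
rational points. When $q$ is a square, this estimate has the correct
order of magnitude for many curves of large genus.
Ihara~\cite{Ihara} and Tsfasman, Vl\u adu\c t, and Zink~\cite{TVZ}
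found modular curves of unbounded genus with at least
$(\sqrt q-1)(g-1)$ points. These curves have so many points because
the Frobenius endomorphism at a supersingular point is a scalar.
Bassa, Beelen, Garcia, and Stichtenoth~\cite{BBGS} obtained curves of
unbounded genus with $\gg q^{1/3}g$ points over every field that is
not prime.

Much less is known over a prime field~$\F_p$. The upper bounds can be
sharpened by the explicit formul{\ae}, and in many cases by the
geometric arguments of Howe and Lauter~\cite{HoweLauter}, but their
order of magnitude remains $p+g\sqrt p$. On the other side, Serre's
class field towers~\cite{Serre} give curves with $\gg g\log p$ points,
and Elkies, Howe, Kresch, Poonen, Wetherell, and Zieve~\cite{EHKPWZ}
showed that such curves exist in every sufficiently large genus.
For fixed $g$ and large $p$, the Katz--Sarnak theory gives curves with
$p+(2g-\varepsilon)\sqrt p$ points~\cite{BHLR}.
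None of these lower bounds exceeds $p+g$ by a power of~$p$.

Our main theorem gains such a power for almost all~$p$.
Write $N_p(g)$ for the maximal number of rational points on a
genus-$g$ curve over~$\F_p$.

\begin{thm}
\label{T-main}
For every $\varepsilon>0$ there is a $\delta>0$ such that all but
$O_\varepsilon(X^{1-\delta})$ primes $p\le X$ satisfy
$$N_p(g)\ge p^{1/2-\varepsilon}\,g^{2/3}
  \qquad\text{for every integer $g$ with $1\le g\le p^{3/2}$.}$$
\end{thm}

For instance, for almost all $p$ there is a curve of genus $p$ over
$\F_p$ with at least $p^{7/6-\varepsilon}$ points.
The theorem is of interest when $p^{3/4}<g<p^{3/2}$. It falls short of
the central problem in the subject, which is to determine the growth
of $N_p(g)$ for fixed~$p$. In particular, it gives no new
information about Ihara's constant $\limsup_g N_p(g)/g$.

The construction imitates the supersingular one. Over a prime field
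the Frobenius endomorphism of an elliptic curve is never a scalar, but
it can be congruent to a scalar modulo an integer $n$ that is almost as
large as~$\sqrt p$. When this happens for one elliptic curve, it
happens for all of the isogenous curves with the same endomorphism ring.
Let $h(\Delta)$ denote the class number of the quadratic order of
discriminant~$\Delta$.

\begin{thm}
\label{T-twist}
Suppose $p$ and $n$ are odd primes and $p=t^2+n^2d$ for some integers
$t\ge1$ and $d\ge2$. Then there is a twist of the modular curve $X(n)$
over $\F_p$ with at least
$$h(-4d)\,\frac{n(n^2-1)}{2}$$
rational points. Its genus is $1+(n^2-1)(n-6)/24$.
\end{thm}

Some examples appear in Table~\ref{Tbl-examples}.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p$     & $(t,n,d)$   & genus   & lower bound on points \\ \hline\hline
$251$   & $(3,11,2)$  & $26$    & $660$    \\ \hline
$641$   & $(6,11,5)$  & $26$    & $1320$   \\ \hline
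$587$   & $(3,17,2)$  & $133$   & $2448$   \\ \hline
$1283$  & $(15,23,2)$ & $375$   & $6072$   \\ \hline
$20411$ & $(3,101,2)$ & $40376$ & $515100$ \\ \hline
\end{tabular}
\end{center}
\vspace{1ex}
\caption{Curves over prime fields provided by Theorem~\ref{T-twist}.}
\label{Tbl-examples}
\end{table}

Theorem~\ref{T-twist} is a direct consequence of Deuring's theory, and
the correspondence between elliptic curves and points on twists of
$X(n)$ is well known. Howe~\cite{Howe} used it in the opposite
direction, applying the Weil bound to these twists in order to count
elliptic curves with given torsion. Elliptic curves with a large
rational subgroup $(\Z/n\Z)^2$ are studied in~\cite{BPS} and~\cite{CDKS},
and a computer search for modular curves with many points is
described in~\cite{DLMS}.

The real work lies in showing that Theorem~\ref{T-twist} applies to
almost all primes, with $n$ of whatever size we please. We need a
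square root of $p$ modulo $n^2$ that is smaller than~$\sqrt p$.
This is no restriction when $n^2<\sqrt p$, but in that range
Theorem~\ref{T-twist} yields at most about $p$ points. Our next result
treats larger~$n$, nearly up to the obvious limit~$\sqrt p$.

\begin{thm}
\label{T-represent}
Let $0<\eta\le 1/10$. There is a $\delta>0$ with the following
property. If $X^{1/5}\le N\le X^{1/2-\eta}$, then all but
$O_\eta(X^{1-\delta})$ integers $m$ in $(X,2X]$ can be written as
$$m=t^2+n^2d,$$
where $t$ and $d$ are positive integers, $n$ is a prime in $(N,2N]$,
and $d\ge X/(8N^2)$.
\end{thm}

The proof uses the circle method and the large sieve. The exponents in
Theorem~\ref{T-main} are the best that our curves can provide, as the
following upper bound shows. (The twists in question are defined at
the start of Section~\ref{S-proofs}. Their genus is about $n^3/24$.)

\begin{prop}
\label{P-upper}
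Let $p>3$ and $n\ne p$ be odd primes. Every twist $X_M$ of $X(n)$ over
$\F_p$ has $O\bigl((p+n^2\sqrt p)\log^2p\bigr)$ rational points.
\end{prop}

Theorem~\ref{T-main} also has a consequence for codes. Recall that the
\emph{Singleton defect} of a linear code of length $L$, dimension $k$,
and minimum distance $d$ is $L+1-k-d$. Reed--Solomon codes have
defect $0$ but have length at most~$p+1$. For longer codes of a fixed
rate, the Gilbert--Varshamov bound gives a defect of order $L/\log p$.

\begin{cor}
\label{C-codes}
Let $\varepsilon>0$. For almost all primes $p$ and all integers $L$ and
$k$ with $p\le L\le p^{3/2-\varepsilon}$ and $1\le k\le L$, there is a
linear code over $\F_p$ of length $L$ and dimension $k$ whose Singleton
defect is at most $L^{3/2}p^{-3/4+\varepsilon/4}$. This quantity is at
most~$Lp^{-\varepsilon/4}$.
\end{cor}

In Section~\ref{S-proofs} we prove Theorem~\ref{T-twist} and
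Proposition~\ref{P-upper}, and we deduce Theorem~\ref{T-main} and
Corollary~\ref{C-codes} from Theorem~\ref{T-represent}.
In Section~\ref{S-circle} we reduce Theorem~\ref{T-represent} to a mean
value estimate for exponential sums, which we prove in
Section~\ref{S-characters}.

\subsubsection*{Notation}
Curves are smooth, projective, and absolutely irreducible.
We write $e(x)$ for $\exp(2\pi ix)$ and $\varphi$ for Euler's function.
A star on a sum restricts it to reduced residue classes or to primitive
characters. Implied constants may depend on $\varepsilon$ and~$\eta$.
The constant in Theorem~\ref{T-main} is ineffective, because we use
Siegel's lower bound for class numbers.

\section{Proofs of Theorems~{\rm\ref{T-main}} and~{\rm\ref{T-twist}}}
\label{S-proofs}

We first describe the curves. Let $n\ne p$ be an odd prime. Let $M$ be
an \'etale group scheme over $\F_p$ that is geometrically isomorphic to
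$(\Z/n\Z)^2$, equipped with a perfect alternating pairing
$M\times M\to\mu_n$. Frobenius acts on $M$ through a matrix $\gamma$
whose determinant is $p$ modulo~$n$, and every such matrix comes from
some~$M$.

Consider the pairs $(E,\iota)$ in which $E$ is an elliptic curve and
$\iota\colon E[n]\to M$ is an isomorphism that carries the Weil pairing
to the given pairing. These pairs have a fine moduli space over~$\F_p$,
whose smooth completion we call~$X_M$. Over the algebraic closure of
$\F_p$ the curve $X_M$ is isomorphic to $X(n)$, so it is absolutely
irreducible and has genus $1+(n^2-1)(n-6)/24$; see~\cite{KatzMazur}.
It has $(n^2-1)/2$ geometric cusps.

\begin{proof}[Proof of Theorem~{\rm\ref{T-twist}}]
Since $t^2\equiv p\bmod n$, we can choose $M$ so that $\gamma$ is the
scalar~$t$. Let $\calO=\Z[\sqrt{-d}]$ and let $\pi=t+n\sqrt{-d}$.
Then $\pi$ has norm $p$, and its trace $2t$ is coprime to~$p$.
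By~\cite[Thms.~4.1, 4.2, and~4.5]{Waterhouse}, there are exactly
$h(-4d)$ isomorphism classes of elliptic curves $E$ over $\F_p$ with
Frobenius $\pi$ and endomorphism ring~$\calO$.

For each such $E$ the endomorphism $n\sqrt{-d}$ kills $E[n]$, so
Frobenius acts on $E[n]$ as the scalar~$t$. Therefore all $n(n^2-1)$
geometric isomorphisms $E[n]\to M$ that respect the pairings are
defined over~$\F_p$. The automorphism group of $E$ is
$\calO^*=\{\pm1\}$, so $E$ gives $n(n^2-1)/2$ isomorphism classes of
pairs $(E,\iota)$. Because the moduli space is fine, nonisomorphic
pairs give distinct rational points.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{P-upper}}]
There are fewer than $n^2$ cusps, so it suffices to count the pairs
$(E,\iota)$ over~$\F_p$. Let $H(\Delta)$ be the sum of the class numbers
of the orders that contain the order of discriminant~$\Delta$.
Then $H(\Delta)\ll|\Delta|^{1/2}\log^2|\Delta|$, and there are
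$H(a^2-4p)$ elliptic curves over $\F_p$ of trace~$a$;
see~\cite[\S1]{Lenstra} and~\cite[\S4]{Schoof}.
For a given $E$, the number of choices of $\iota$ is at most the order
of the centralizer of $\gamma$ in $\SL_2(\F_n)$.

Suppose $\gamma$ is not a scalar. Then its centralizer has order at
most~$2n$. The trace of $E$ is determined modulo~$n$, so it has
$O(1+\sqrt p/n)$ possible values. This gives
$O\bigl((p+n\sqrt p)\log^2p\bigr)$ pairs.

Suppose $\gamma$ is a scalar. Then the Frobenius $\pi$ of $E$ lies in
$\Z+n\End E$, so its trace $a$ satisfies $a^2\equiv4p\bmod n^2$.
In particular $a\neq0$, so $E$ is ordinary. There are
$O(1+\sqrt p/n^2)$ such traces. For each of them there are at most
$H\bigl((a^2-4p)/n^2\bigr)$ choices of $E$ and fewer than $n^3$ choices
of~$\iota$. This gives $O\bigl((p+n^2\sqrt p)\log^2p\bigr)$ pairs.
\end{proof}

To pass from the genera of modular curves to arbitrary genera we use a
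result from~\cite[\S3]{EHKPWZ}, which is proved there by constructing a
double cover of the required genus and choosing the better of its two
quadratic twists.

\begin{lem}
\label{L-genus}
Suppose $C$ is a curve of genus $g_0$ over a finite field. Then for
every integer $g\ge4g_0$ there is a curve of genus $g$ over the same
field with at least as many rational points as~$C$.
\end{lem}

We can now prove the main theorem, granting
Theorem~\ref{T-represent}.

\begin{proof}[Proof of Theorem~{\rm\ref{T-main}}]
We may assume that $\varepsilon\le 2/5$. Let $\eta=\varepsilon/4$.
It is enough to consider the primes in $(X,2X]$, with $X$ large.
Apply Theorem~\ref{T-represent} to each power of $2$ in the interval
$[X^{1/5},X^{1/2-\eta}]$. There are $O(\log X)$ of these, so after
decreasing $\delta$ we find that the union of the exceptional sets has
$O(X^{1-\delta})$ elements. Let $p$ be a prime in $(X,2X]$ outside this
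union.

If $g\le p^{3/4}$, then Lemma~\ref{L-genus} applied to the projective
line gives $N_p(g)>p\ge p^{1/2}g^{2/3}$. So suppose that
$p^{3/4}<g\le p^{3/2}$, and let $N$ be the largest power of $2$ with
$$N\le\min\bigl\{(g/2)^{1/3},\,X^{1/2-\eta}\bigr\}.$$
Then $N\ge X^{1/5}$, and $N\gg g^{1/3}X^{-\eta}$ because
$g^{1/3}\le\sqrt{2X}$. By our choice of $p$ we can write
$p=t^2+n^2d$ with $t\ge1$, with $n$ a prime in $(N,2N]$, and with
$d\ge X/(8N^2)\ge2$.

Let $C$ be the curve given by Theorem~\ref{T-twist}. Its genus is less
than $n^3/24\le N^3/3\le g/4$, so Lemma~\ref{L-genus} applies.
Siegel's theorem gives $h(-4d)\gg d^{1/2-\eta}$. Therefore
$$N_p(g)\ge\#C(\F_p)\gg d^{1/2-\eta}N^3
   \gg X^{1/2-\eta}N^2\gg X^{1/2-3\eta}g^{2/3}.$$
Since $3\eta<\varepsilon$, we have
$N_p(g)\ge p^{1/2-\varepsilon}g^{2/3}$ once $X$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{C-codes}}]
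Apply Theorem~\ref{T-main} with $\varepsilon/12$ in place of
$\varepsilon$, and let
$$g=\bigl\lceil L^{3/2}p^{-3/4+\varepsilon/8}\bigr\rceil.$$
For large $p$ we have $g\le L^{3/2}p^{-3/4+\varepsilon/4}\le p^{3/2}$,
so for almost all $p$ there is a genus-$g$ curve over $\F_p$ with at
least $L$ points. If $k+g>L$, then every code of length $L$ and
dimension $k$ has defect at most~$g$. Otherwise, take a $k$-dimensional
space of sections of a line bundle of degree $k+g-1$, and evaluate these
sections at $L$ rational points. The resulting code has dimension $k$
and minimum distance at least $L+1-k-g$.
\end{proof}

\section{A circle method argument}
\label{S-circle}

For the rest of the paper we fix $\eta$ as in
Theorem~\ref{T-represent}, and we assume that $X$ is large. We set
$$k=\lceil1/\eta\rceil,\qquad Z=X^{\eta/(14k+28)},\qquad D=X/N^2.$$
Note that $D\ge X^{2\eta}$, that $NZ\le\sqrt X$, and that $Z^3\le N$.
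Since $Z$ is a fixed positive power of~$X$, we can bound logarithms and
divisor functions by $O(Z)$.

Let $\calP$ be the set of primes in $(N,2N]$, and define
$$a(j)=\#\{n\in\calP : n^2\mid j\}
  \qquad\text{and}\qquad
  \rho=\sum_{n\in\calP}\frac1{n^2}.$$
Then $1/(N\log X)\ll\rho\le1/N$. Fix a nonzero smooth function
$w\ge0$ supported in $[1/4,1/2]$, and a smooth function $v$ with values
in $[0,1]$ that is supported in $[1/2,3]$ and is equal to $1$ on
$[3/4,2]$. Our generating functions are
$$T(\alpha)=\sum_t w\bigl(t/\sqrt X\bigr)\,e(\alpha t^2)
  \quad\text{and}\quad
  F(\alpha)=\sum_j\bigl(a(j)-\rho\bigr)\,v(j/X)\,e(\alpha j).$$

We need one estimate for each of them. The first is standard.

\begin{lem}
\label{L-theta}
Suppose $\alpha=b/u+\beta$, where $\gcd(b,u)=1$, where
$1\le u\le2\sqrt X$, and where $|\beta|\le1/(2u\sqrt X)$.
Then for every $A>0$ we have
$$|T(\alpha)|^2\ll_A\frac Xu\,(1+X|\beta|)^{-A}+\sqrt X.$$
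\end{lem}

\begin{proof}
Poisson summation in each residue class modulo $u$ gives
$$T(\alpha)=\frac{\sqrt X}{u}\sum_{j\in\Z}
   \biggl(\sum_{x\bmod u}e\Bigl(\frac{bx^2+jx}{u}\Bigr)\biggr)
   \int w(y)\,e\Bigl(\beta Xy^2-\frac{j\sqrt X}{u}y\Bigr)\,dy.$$
Each Gauss sum has absolute value at most $\sqrt{2u}$.
The support of $w$ avoids $0$, so repeated integration by parts shows
that the integral with $j=0$ is $O_A\bigl((1+X|\beta|)^{-A}\bigr)$.

Suppose $j\ne0$. On the support of $w$ the derivative of the phase is at
least $|j|\sqrt X/(2u)$ in absolute value, and its second derivative is
a constant of size at most $\sqrt X/u$. Integrating by parts twice, we
find that the integral is $O\bigl(u^2/(j^2X)\bigr)$. Hence the terms
with $j\ne0$ contribute $O(u^{3/2}/\sqrt X)=O(X^{1/4})$ to~$T(\alpha)$.
\end{proof}

The second estimate will be proved in Section~\ref{S-characters}.

\begin{prop}
\label{P-mean}
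Uniformly for $|\beta|\le Z/X$ we have
$$\sum_{u\le NZ}\frac1u\sumstar_{b\bmod u}
  \Bigl|F\Bigl(\frac bu+\beta\Bigr)\Bigr|^2\ll\frac{N^2D^2}{Z^2}.$$
\end{prop}

\begin{proof}[Proof of Theorem~{\rm\ref{T-represent}}]
Let
$$r(m)=\sum_tw\bigl(t/\sqrt X\bigr)\,a(m-t^2)
  \qquad\text{and}\qquad
  \mu=\rho\sum_tw\bigl(t/\sqrt X\bigr),$$
so that $\mu\gg\sqrt X/(N\log X)$. Suppose $X<m\le2X$. Whenever
$w(t/\sqrt X)\ne0$ we have $3X/4<m-t^2\le2X$. This has two
consequences. First, if $r(m)>0$ then $m$ has a representation of the
required kind. Second, the coefficient of $e(\alpha m)$ in
$T(\alpha)F(\alpha)$ is $r(m)-\mu$. By Parseval's identity, the number
of exceptional $m$ is therefore at most $\mu^{-2}\int_0^1|TF|^2$.
We will show that
\begin{equation}
\label{EQ-variance}
\int_0^1|T(\alpha)F(\alpha)|^2\,d\alpha\ll\frac{X^2}{N^2Z}.
\end{equation}
The number of exceptions is then $O(XZ^{-1}\log^2X)$, which proves the
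theorem.

Since $N\ge X^{1/5}$, we have $a(j)\le2$ for $1\le j\le3X$. It follows
that
\begin{equation}
\label{EQ-parseval}
\int_0^1|F(\alpha)|^2\,d\alpha
   \ll\sum_{1\le j\le3X}\bigl(a(j)+\rho^2\bigr)\ll X\rho\le\frac XN.
\end{equation}

Dirichlet's theorem lets us write every $\alpha$ as in
Lemma~\ref{L-theta}. Suppose that $u>NZ$ or that $|\beta|>Z/X$.
If we choose $A$ so that $Z^A\ge X$, then the lemma gives
$|T(\alpha)|^2\ll X/(NZ)$. By~\eqref{EQ-parseval}, these $\alpha$
contribute $O\bigl(X^2/(N^2Z)\bigr)$ to the integral.

For all other $\alpha$ we have $u\le NZ\le\sqrt X$ and $|\beta|\le Z/X$,
and the lemma gives $|T(\alpha)|^2\ll X/u$.
Proposition~\ref{P-mean} shows that their contribution is
$$\ll X\int_{|\beta|\le Z/X}\ \sum_{u\le NZ}\frac1u
   \sumstar_{b\bmod u}\Bigl|F\Bigl(\frac bu+\beta\Bigr)\Bigr|^2d\beta
  \ll\frac{N^2D^2}{Z}=\frac{X^2}{N^2Z}.$$
This proves~\eqref{EQ-variance}.
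\end{proof}

\section{An argument on character sums}
\label{S-characters}

In this section we prove Proposition~\ref{P-mean}. We will pass from
additive to multiplicative characters, which separates the variables $n$
and $d$ in the product~$n^2d$. The sum over $d$ may be far too short to
estimate for an individual character. However, the large sieve shows
that it has a little cancellation for all but a few characters, and a
little is all we need.

Fix a real number~$\tau$. For a Dirichlet character $\chi$ and a
positive integer $s$, let $f(\chi)$ be the conductor of $\chi$ and
define
$$P(\chi)=\sum_{n\in\calP}\chi(n^2)\,n^{2i\tau}
  \qquad\text{and}\qquad
  Q_s(\chi)=\sum_{1\le d\le3D/s}\chi(d)\,d^{i\tau}.$$

\begin{lem}
\label{L-characters}
Uniformly in $\tau$ we have
$$\sum_{\substack{s,c\ge1\\X^\eta<sc\le NZ}}\ \sum_{\chi\bmod c}
  \frac{f(\chi)}{c^2}\,|P(\chi)|^2\,|Q_s(\chi)|^2
  \ll\frac{N^2D^2}{Z^6}.$$
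\end{lem}

\begin{proof}
Orthogonality of characters and the divisor bound give
\begin{equation}
\label{EQ-orthogonality}
\sum_{c\le NZ}\frac1c\sum_{\chi\bmod c}|P(\chi)|^2
 \le\sum_{n_1,n_2\in\calP}\#\{c\le NZ : c\mid n_1^2-n_2^2\}
 \ll N^2Z.
\end{equation}
We always have $f(\chi)\le c$ and $|Q_s(\chi)|\le3D/s$.
Let $Y=Z^7$, and consider the terms that satisfy at least one of the
following conditions:
\begin{itemize}
\item[(1)] $s>Y$,
\item[(2)] $f(\chi)\le c/Y$, or
\item[(3)] $|Q_s(\chi)|\le D/(sY)$.
\end{itemize}
If we apply~\eqref{EQ-orthogonality} for each $s$ and then sum over~$s$,
we see that each of these three sets of terms contributes
$O(N^2D^2Z/Y)=O(N^2D^2/Z^6)$.

We will count the terms that remain. For such a term we have $s\le Y$
and $c=f(\chi)\,l$ for an integer $l<Y$. Fix $s$ and~$l$.
Then the term is determined by the primitive character $\psi$ that
induces~$\chi$, the conductor of $\psi$ is at most $\sqrt X$, and
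$$Q_s(\chi)=R(\psi),\quad\text{where}\quad
  R(\psi)=\sum_{\substack{d\le W\\ \gcd(d,l)=1}}\psi(d)\,d^{i\tau}
  \quad\text{and}\quad W=\frac{3D}{s}.$$
We have $W\ge D/Y\ge X^\eta$, so $W^k\ge X$. The sum $R(\psi)^k$ is a
character sum of length at most $W^k$, whose coefficients are
independent of $\psi$ and are bounded by the $k$-fold divisor function.
The multiplicative large sieve~\cite[Thm.~7.13]{IwaniecKowalski} gives
$$\sum_{f\le\sqrt X}\ \sumstar_{\psi\bmod f}|R(\psi)|^{2k}
  \ll(X+W^k)\,W^kZ\ll W^{2k}Z.$$
Because condition (3) fails we have $|R(\psi)|>W/(3Y)$, so there are
only $O(Y^{2k}Z)$ possibilities for~$\psi$. Letting $s$ and $l$ vary, we
find that $O(Y^{2k+2}Z)$ terms remain in all.

Each of them has $c>X^\eta/Y$, and so is
$O(N^2D^2/c)=O(N^2D^2YX^{-\eta})$. Their sum is therefore
$$\ll N^2D^2\,Y^{2k+3}ZX^{-\eta}=N^2D^2Z^{14k+22}X^{-\eta}
  =N^2D^2/Z^6,$$
by the definition of~$Z$.
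\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{P-mean}}]
Let $V(x)=v(x)\,e(\beta Xx)$, so that $V'\ll Z$ and $V''\ll Z^2$.
Then
\begin{equation}
\label{EQ-expand}
F\Bigl(\frac bu+\beta\Bigr)=\sum_{n\in\calP}\biggl(
   \sum_dV\Bigl(\frac{n^2d}{X}\Bigr)e\Bigl(\frac{bn^2d}{u}\Bigr)
   -\frac1{n^2}\sum_jV\Bigl(\frac jX\Bigr)e\Bigl(\frac{bj}{u}\Bigr)
   \biggr).
\end{equation}
For every real $y>0$ and every integer $z$, partial summation shows that
\begin{equation}
\label{EQ-linear}
\sum_dV(d/y)\,e(zd/u)=
\begin{cases}
y\int V(x)\,dx+O(Z)&\text{if $u\mid z$;}\\
O(uZ)&\text{otherwise.}
\end{cases}
\end{equation}

Suppose first that $u\le X^\eta$. Then $u$ is coprime to every $n$
in~$\calP$. By~\eqref{EQ-linear}, each summand of the outer sum
in~\eqref{EQ-expand} is $O(uZ)$. (When $u=1$ the two main terms cancel.)
These $u$ contribute
$$\ll\sum_{u\le X^\eta}N^2u^2Z^2\le N^2X^{3\eta}Z^2
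  \le N^2D^2X^{-\eta}Z^2\le N^2D^2/Z^2$$
to the sum in the proposition.

Now suppose that $X^\eta<u\le NZ$. We discard two parts
of~\eqref{EQ-expand}. The first consists of the sums over $j$, which
total $O(\rho uZ)=O(Z^2)$. The second consists of the terms $(n,d)$ for
which $n$ divides $u/\gcd(d,u)$. Since $u<N^2$, at most one $n$
in $\calP$ divides $u$, so these terms total~$O(D)$. As $Z^2\le D$, the
two parts contribute $O(NZD^2)=O(N^2D^2/Z^2)$ to the sum in the
proposition.

Let $G(b,u)$ be what is left of~\eqref{EQ-expand}. Sorting its terms
according to the value $s$ of $\gcd(d,u)$, we obtain
$$G(b,u)=\sum_{sc=u}\ \sum_{\substack{n\in\calP,\ d\le3D/s\\
   \gcd(nd,c)=1}}V\Bigl(\frac{n^2ds}{X}\Bigr)\,
   e\Bigl(\frac{bn^2d}{c}\Bigr).$$
Mellin inversion gives $V(x)=\int\Phi(\tau)\,x^{i\tau}\,d\tau$ for
$x>0$, where $\Phi(\tau)\ll\min\{1,Z^2/\tau^2\}$. In particular
$\int|\Phi(\tau)|\,d\tau\ll Z$. Set
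$$B_{s,c}(b,\tau)=\sum_{\substack{n\in\calP,\ d\le3D/s\\
   \gcd(nd,c)=1}}(n^2d)^{i\tau}\,e\Bigl(\frac{bn^2d}{c}\Bigr).$$
We apply Cauchy's inequality to the $O(Z)$ factorizations $u=sc$ and to
the integral over~$\tau$. A reduced residue class modulo $c$ lifts to at
most $s$ reduced residue classes modulo~$sc$, so the result is
\begin{equation}
\label{EQ-cauchy}
\sum_{X^\eta<u\le NZ}\frac1u\sumstar_{b\bmod u}|G(b,u)|^2
 \ll Z^3\sup_\tau\sum_{X^\eta<sc\le NZ}\frac1c
   \sumstar_{b\bmod c}|B_{s,c}(b,\tau)|^2.
\end{equation}

When $x$ is coprime to $c$ we have
$$e(x/c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}
   \mathfrak g(\overline\chi)\,\chi(x),$$
where the Gauss sum $\mathfrak g(\chi)$ satisfies
$|\mathfrak g(\chi)|^2\le f(\chi)$; see~\cite[\S3.4]{IwaniecKowalski}.
Taking $x=bn^2d$ and using orthogonality in $b$, we find that
$$\sumstar_{b\bmod c}|B_{s,c}(b,\tau)|^2
  \le\frac1{\varphi(c)}\sum_{\chi\bmod c}
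     f(\chi)\,|P(\chi)|^2\,|Q_s(\chi)|^2.$$
Finally, $1/\varphi(c)\ll Z/c$, so Lemma~\ref{L-characters} shows that
the right-hand side of~\eqref{EQ-cauchy} is
$O(Z^4\cdot N^2D^2/Z^6)=O(N^2D^2/Z^2)$.
\end{proof}

\end{document}
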